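\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SP}{\mathrm{SP}^2}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ov}{\overline}

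\begin{document}

\title[Weak commutativity and symmetric squares]{Weak commutativity, symmetric squares and isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sidki's weak commutativity group $\X(G)$ maps to $G\times G\times G$ with abelian kernel $W(G)$. We show that $W(G)$ is the second homotopy group of the symmetric square of a $K(G,1)$, and we compute it for every group $G$. For $F$ free of finite rank, it follows that $\X(F)$ is linear and residually torsion-free nilpotent. We go on to prove that for every finitely presented $G$ the Dehn function of $\X(G)$ is bounded by a polynomial in that of $G$. The degree of the polynomial cannot be bounded, even among hyperbolic groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group and let $g\mapsto\ov g$ be an isomorphism onto a second group $\ov G$. The weak commutativity group
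$$\X(G)=\langle\, G,\ov G\mid [g,\ov g]=1\ \ (g\in G)\,\rangle$$
was introduced by Sidki \cite{Sidki} in 1980. He showed that the homomorphism $\rho:\X(G)\to G^3$ with $\rho(g)=(g,g,1)$ and $\rho(\ov g)=(1,g,g)$ has abelian kernel $W(G)$. The image of $\rho$ is easy to describe, so to understand $\X(G)$ one must understand $W(G)$. This group has a subgroup $R(G)$ with $W(G)/R(G)\cong H_2(G,\Z)$, but $R(G)$ has been determined only in special cases. Bridson and Kochloukova \cite{BK1} proved that $\X$ preserves finite presentability, and they ended their paper by asking what $W(G)$ is when $G$ is free. We shall answer this question for all groups, and use the answer to control the geometry of $\X(G)$.

The starting point is that $\X(G)$ occurs in topology. The symmetric square $\SP K$ of a based complex $K$ is the space of unordered pairs $\{x,z\}$ of points of $K$; it contains $K$ as the set of pairs $\{y,*\}$. Let $E(K)$ be the space of triples $(x,y,z)\in K^3$ equipped with a path in $\SP K$ from $\{x,z\}$ to $\{y,*\}$.

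\begin{thmA}\label{A}
Let $G$ be any group and let $K$ be a $K(G,1)$ complex. There are natural isomorphisms
$$\X(G)\cong\pi_1E(K)\qquad\text{and}\qquad W(G)\cong\pi_2(\SP K).$$
\end{thmA}

This leads to an explicit chain complex, built from Fox derivatives and identities among relations, whose second homology is $W(G)$; see Proposition \ref{p:chain}. It also leads to a formula for $R(G)$. Put $Q=G/G'$ and let $A=\Z Q\otimes_{\Z G}I_G$ be the Alexander module, where $I_G$ is the augmentation ideal. The natural map $A\to\Z Q$ extends to a Koszul differential $\kappa$ on the exterior algebra of $A$ over $\Z Q$. Define
$$T(G)=\ext3A\,/\,\kappa\big(\ext4A\big).$$

\begin{thmA}\label{B}
For every group $G$ there is an exact sequence of $\Z Q$-modules
$$H_3(G,\Z)\to T(G)\to W(G)\to H_2(G,\Z)\to0$$
in which the image of $T(G)$ is $R(G)$.
\end{thmA}

All of the maps are explicit. For free groups we obtain in addition an analogue of the Magnus embedding.

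\begin{thmA}\label{C}
Let $F$ be a free group of finite rank $m\ge2$.
\begin{enumerate}
\item $W(F)\cong T(F)$ is a torsion-free $\Z[\Z^m]$-module of rank $\binom{m-1}2$. If $m=3$, it is free.
\item $\X(F)$ is linear over $\R$ and residually torsion-free nilpotent.
\item The cohomological dimension of $\X(F)$ is $3$ if $m=2$ and infinite if $m\ge3$.
\end{enumerate}
\end{thmA}

Our main application is a quantitative form of the finite presentation theorem of \cite{BK1}. We write $\delta_G$ for the Dehn function of $G$, and $\preceq$ for the usual ordering on such functions.

\begin{thmA}\label{D}
For every finitely presented group $G$ there is a constant $c$ such that
$$\delta_G(n)\preceq\delta_{\X(G)}(n)\preceq\big(n+\delta_G(n)\big)^c.$$
In particular, $\X(G)$ has polynomially bounded Dehn function exactly when $G$ does. On the other hand, for each $k$ there is a hyperbolic group $G$ with $n^k\preceq\delta_{\X(G)}(n)$.
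\end{thmA}

A second application concerns finite quotients. Call $G$ \emph{$2$-good} if, for every finite $G$-module $V$, each class in $H^2(G,V)$ is inflated from a finite quotient of $G$. Groups that are good in the sense of Serre have this property.

\begin{thmA}\label{E}
If $G$ is finitely presented, residually finite and $2$-good, then $\X(G)$ is residually finite.
\end{thmA}

This covers limit groups, right-angled Artin groups and the fundamental groups of compact $3$-manifolds; see \cite{RK} and \cite{AFW}.

Several earlier results should be compared with these. Sidki \cite{Sidki} studied $R(G)$ for abelian and for perfect groups, and Kochloukova and Mendon\c ca \cite{KM} showed that it vanishes for $2$-generator groups, which gives the case $m=2$ of Theorem \ref{C}. A recent account of what is known about $R(G)$ is in \cite{BOO}. The nearest forerunner of Theorem \ref{B} is in \cite{BK2}, where it is shown that, up to a nilpotent module, $W(G)$ is a subquotient of a tensor square of $G'/G''$. A solution to the question about free groups was announced in \cite{BK1}, including the fact that $W(F)$ is infinitely generated for $m\ge3$; the Lie algebra analogue of that fact is due to Mendon\c ca \cite{Men}. Polynomial bounds for $\delta_{\X(G)}$ in terms of $\delta_G$ were obtained in \cite{BK2} when $G/G''$ is virtually nilpotent. That hypothesis makes $W(G)$ finitely generated \cite{KS}, and it excludes non-abelian free groups. Residual finiteness is studied in \cite{ABK} and \cite{RK}, which contain the analogue of Theorem \ref{E} for the non-abelian exterior square, and the case of $\X(G)$ with $G$ soluble of type ${\rm FP}_\infty$.

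Theorem \ref{A} is in the spirit of Brown and Loday's description of $\pi_3\Sigma K(G,1)$ by means of the tensor square \cite{BL}. Our cellular arguments are close to those of Ong \cite{Ong} and Kallel and Salvatore \cite{KaS}, and the use of symmetric powers of chain complexes goes back to Dold and Puppe \cite{DP}. Theorem \ref{D} needs two further tools. One is a doubling argument, an idea that we take from \cite{AB1}. The other is a polynomial bound on the distortion of submodules of free $\Z[\Z^m]$-modules. For $m=1$ such a bound is due to Davis and Olshanskii \cite{DO}; we derive the general case from a division theorem of H\"ormander.

Theorems \ref{A} to \ref{E} are proved in Sections 1 to 5 respectively. The upper bound in Theorem \ref{D} uses the structure theory only for free groups.

\section{$\X(G)$ and the symmetric square of $K(G,1)$}

\subsection{Sidki's subgroups}

Our actions are on the left, so ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Let $\cD$ be the kernel of $G*\ov G\to G\times\ov G$, and let $\cL$ be the kernel of the map $\mu:G*\ov G\to G$ with $\mu(g)=\mu(\ov g)=g$. Both maps factor through $\X(G)$, where their kernels are called $D$ and $L$. Thus $W(G)=D\cap L$. Sidki \cite[\S4.1]{Sidki} proved that in $\X(G)$
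\begin{equation}\label{e:sidki}
[D,L]=1\qquad\text{and}\qquad[h,\ov g]=[g,\ov h]^{-1}\quad(g,h\in G).
\end{equation}
By definition $R(G)=[[G,L],\ov G]$; for the isomorphism $W(G)/R(G)\cong H_2(G,\Z)$ see \cite{Sidki} and \cite{Rocco}.

The first identity in (\ref{e:sidki}) says that the conjugation action of $\X(G)$ on $D$ factors through $\mu$. In particular ${}^{\mu(d)}d'={}^dd'$ for $d,d'\in D$, so $\mu:D\to G$ is a crossed module, with kernel $W(G)$. We shall use Whitehead's theorem \cite{Wh}: if $Y$ is obtained from a connected complex $K$ by attaching $2$-cells, then $\pi_2(Y,K)$ is the free crossed $\pi_1K$-module on these cells.

\subsection{Cells in the symmetric square}

The constructions in Theorem \ref{A} are homotopy invariant, so we may assume that $K$ has one vertex. Fix an ordering of its $1$-cells $a_i$, which we also regard as generators of $G$. Put $S=\SP K$ and let $q:K\times K\to S$ be the quotient map. Let $S_0$ be the basepoint, let $S_1$ be the union of $K^{(1)}$ and the sets $q(a_i\times a_i)$, and let $S_2$ and $S_3$ be the images of the $2$-skeleton and the $3$-skeleton of $K\times K$.

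\begin{lemma}\label{l:cells}
\begin{enumerate}
\item $S_1$ deformation retracts to $K^{(1)}$.
\item $S_2$ is obtained from $S_1$ by attaching the $2$-cells of $K$ and, for $i<j$, a $2$-cell $q(a_i\times a_j)$ along $[a_i,a_j]$.
\item $S_3$ is obtained from $S_2$ by attaching the $3$-cells of $K$ and a $3$-cell $q(a_i\times f)$ for each $i$ and each $2$-cell $f$ of $K$.
\item Up to homotopy, $S$ is obtained from $S_3$ by attaching cells of dimension at least $4$.
\end{enumerate}
In particular $\pi_1S=Q$.
\end{lemma}

\begin{proof}
If $e\ne e'$ are cells of $K$, then $e\times e'$ and $e'\times e$ together contribute one cell to $S$. Now let $e$ be a $k$-cell with $k\ge1$. The interchange of factors acts linearly on $D^k\times D^k\subset\R^{2k}$, with eigenvalues $1$ and $-1$, each of multiplicity $k$. So $e\times e$ contributes a cone on the join $\mathbb S^{k-1}*\R P^{k-1}$, attached along its base. If $k=1$ the base is an arc, and the cone deformation retracts to it. If $k\ge2$ the base is $2$-connected, so attaching the cone amounts to attaching cells of dimension at least $4$.
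\end{proof}

Since $K$ is aspherical, the boundary map identifies $\pi_2(K\times K,K\vee K)$ with $\cD$. The restriction of $q$ to $K\vee K$ is the folding map onto $K$, so we have a $\mu$-equivariant homomorphism $q_*:\cD\to\pi_2(S,K)$.

\begin{prop}\label{p:D}
The map $q_*$ induces an isomorphism of crossed $G$-modules $\theta:D\to\pi_2(S,K)$.
\end{prop}

\begin{proof}
Representing $g\in G$ by a loop, we see that $q_*[g,\ov g]$ comes from $\pi_2(\SP\mathbb S^1,\mathbb S^1)$, which is trivial by Lemma \ref{l:cells}(1). By equivariance $\ker q_*$ is normal in $G*\ov G$. Hence $\theta$ is well defined.

Let $Y'=(K\vee K)\cup(K^{(1)}\times K^{(1)})$ and $Y=q(Y')=K\cup S_2$. The exact sequences of the two triples give a commutative diagram
$$\xymatrix{
\pi_3(K\times K,Y')\ar[r]\ar[d]&\pi_2(Y',K\vee K)\ar[r]^-{\iota'}\ar[d]^{q'}&\cD\ar[d]^{q_*}\\
\pi_3(S,Y)\ar[r]&\pi_2(Y,K)\ar[r]^-{\iota}&\pi_2(S,K).}$$
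By Lemma \ref{l:cells}, $\iota$ is onto and $\pi_3(S,Y)$ is generated as a $\pi_1Y$-module by the cells $q(a_i\times f)$. These cells lift to $K\times K$ and $\pi_1Y'\to\pi_1Y$ is onto, so the left-hand vertical map is onto.

By Lemma \ref{l:cells} and Whitehead's theorem, $\pi_2(Y,K)$ is the free crossed $G$-module on the cells $q(a_i\times a_j)$ with $i<j$. So there is a morphism of crossed modules
$$\psi:\pi_2(Y,K)\to D,\qquad q(a_i\times a_j)\mapsto[a_i,\ov a_j]\quad(i<j),$$
and $\theta\psi=\iota$. Let $p:\cD\to D$ be the quotient map. We claim that $\psi q'=p\iota'$. Both sides are $\mu$-equivariant, so it suffices to compare them on the squares $a_i\times a_j$. For $i<j$ they agree by definition, and for $i=j$ both are trivial. The characteristic maps of $q(a_j\times a_i)$ and $q(a_i\times a_j)$ differ by the reflection of the square that fixes the base corner, so they represent inverse elements of $\pi_2(Y,K)$. Thus the remaining case follows from the second identity in (\ref{e:sidki}).

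As $\iota'$ is onto, the claim shows that $\psi$ is onto. It also shows that $\psi$ kills $\ker\iota$, because every element of $\ker\iota$ comes from $\pi_3(K\times K,Y')$. Since $\theta\psi=\iota$ is onto, $\theta$ is bijective.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.}
As $\pi_2K=0$, the kernel of $\pi_2(S,K)\to G$ is $\pi_2S$. So $\theta$ restricts to an isomorphism of $\Z Q$-modules $W(G)\to\pi_2S$.

Projection to $(x,z)$ is a fibration $E(K)\to K\times K$. Its fibre is the homotopy fibre of $K\hookrightarrow S$, which is connected and has fundamental group $\pi_2(S,K)$. Hence there is an exact sequence
$$1\to\pi_2(S,K)\to\pi_1E(K)\to G\times\ov G\to1.$$
Using constant paths, we lift the inclusion $K\vee K\to K\times K$ to $E(K)$. The resulting map of homotopy fibres over $K\times K$ is the one given by $q$. So we have a homomorphism $G*\ov G\to\pi_1E(K)$ over $G\times\ov G$ that restricts to $q_*$ on $\cD$. By Proposition \ref{p:D} it induces an isomorphism $\X(G)\to\pi_1E(K)$. \qed

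\section{The module $W(G)$}

\subsection{A chain complex}

Let $(C_*,\partial)$ be the cellular chain complex of the maximal abelian cover $\widehat K$ of $K$. It consists of free $\Z Q$-modules, $C_0=\Z Q$, and $C_1$ has a basis $\{e_i\}$ with $\partial e_i=a_i-1$. Tensor products and exterior powers are over $\Z Q$ unless we say otherwise. Let $I$ be the augmentation ideal of $\Z Q$ and put $B=\partial C_2$. Then $A=C_1/B$, and there is an exact sequence
\begin{equation}\label{e:alex}
0\to G'/G''\to A\to I\to0.
\end{equation}
On the exterior algebras of $C_1$ and of $A$, the Koszul differential is
$$\kappa(x_1\wedge\dots\wedge x_k)=\sum_{j}(-1)^{j-1}(\partial x_j)\,x_1\wedge\dots\wedge\widehat{x_j}\wedge\dots\wedge x_k.$$
Let $\cS=\cS(K)$ be the complex
$$C_3\oplus(C_1\otimes C_2)\xrightarrow{\ d\ }C_2\oplus\ext2C_1\xrightarrow{\ d\ }C_1\xrightarrow{\ d\ }C_0$$
in which $d=\partial$ on each $C_k$, $d=\kappa$ on $\ext2C_1$, and
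$$d(x\otimes f)=\big((\partial x)f,\ -x\wedge\partial f\big).$$

\begin{prop}\label{p:chain}
$W(G)\cong H_2(\cS)$. This isomorphism is natural for inclusions of aspherical complexes with the same $1$-skeleton.
\end{prop}

\begin{proof}
Let $\widehat S$ be the universal cover of $S$ and let $\widehat S_k$ be the preimage of $S_k$. By Lemma \ref{l:cells}, the modules $H_k(\widehat S_k,\widehat S_{k-1})$ with $k\le3$ are free on the cells listed there, and they form a complex whose second homology is $H_2(\widehat S)=\pi_2S\cong W(G)$.

Lift $q$ to a based map $\widehat K\times\widehat K\to\widehat S$. This lift is equivariant for the multiplication map $Q\times Q\to Q$, and by uniqueness of lifts it is invariant under the interchange of factors. So in degrees at most $3$ the induced chain map factors through $C_*\otimes_{\Z Q}C_*$, and it identifies $x\otimes y$ with $(-1)^{|x||y|}y\otimes x$. It also kills $e_i\otimes e_i$, since $q(a_i\times a_i)\subset S_1$. The quotient of $C_*\otimes C_*$ by these relations is $\cS$, and the induced map carries a basis to a basis in each degree.
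\end{proof}

\subsection{Koszul cycles}

Let $F=\pi_1K^{(1)}$ and let $U$ be the kernel of $F/F'\to Q$, a free abelian group. The differential algebra $(\ext*C_1,\kappa)$ is obtained by extension of scalars from the Koszul resolution of $\Z$ over $\Z[F/F']$. By Shapiro's lemma its homology algebra is $H_*(U,\Z)$, the exterior algebra of $U$ over $\Z$. In degree $1$ the isomorphism is induced by $C_1\to C_1/IC_1=F/F'$, and this map sends $B$ onto $U$. Choose elements $b_\lambda\in B$ lifting an ordered basis of $U$. Writing $Z_k$ for the kernel of $\kappa$ on $\ext kC_1$, we have
\begin{equation}\label{e:koszul}
Z_k=\kappa\big(\ext{k+1}C_1\big)\ \oplus\bigoplus_{\lambda_1<\dots<\lambda_k}\Z\,b_{\lambda_1}\wedge\dots\wedge b_{\lambda_k}
\end{equation}
as abelian groups.

\begin{lemma}\label{l:T}
The map $\kappa:\ext3C_1\to Z_2$ induces an isomorphism $T(G)\cong Z_2/(Z_1\wedge B)$.
\end{lemma}

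\begin{proof}
Let $J=B\wedge\ext2C_1$, which is the kernel of $\ext3C_1\to\ext3A$. For $b\in B$ we have $\kappa(b\wedge\xi)=-b\wedge\kappa\xi$, so $\kappa J=B\wedge\kappa(\ext2C_1)\subset Z_1\wedge B$. Given $z\in Z_1$ and $b\in B$, use (\ref{e:koszul}) to write $z=z_0+\kappa\xi$ and $b=b_0+\kappa\eta$, with $z_0$ and $b_0$ integer combinations of the $b_\lambda$. Then
$$z\wedge b=z_0\wedge b_0+z_0\wedge\kappa\eta+\kappa\xi\wedge b\ \in\ z_0\wedge b_0+\kappa J.$$
Therefore $Z_1\wedge B=\kappa J+\sum\Z\,b_\lambda\wedge b_{\lambda'}$, and (\ref{e:koszul}) with $k=2$ gives
$$Z_2/(Z_1\wedge B)\cong\kappa\big(\ext3C_1\big)/\kappa J\cong\ext3C_1/(Z_3+J).$$
Finally, $Z_3+J=\kappa(\ext4C_1)+J$ by (\ref{e:koszul}) with $k=3$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.}
Extend $\cS$ by putting $\cS_4=C_4$. Killing $\ext2C_1$ and $C_1\otimes C_2$ and reducing modulo $I$ defines a chain map from $\cS$ onto $C_*/IC_*$ in degrees at most $4$. If $\cS'$ is its kernel, we have an exact sequence
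$$H_3(G,\Z)\to H_2(\cS')\to W(G)\to H_2(G,\Z).$$
The last map is onto. Indeed, if $f\in C_2$ and $\partial f\in IC_1$, then the Koszul cycle $\partial f$ has trivial class in $U$, so $\partial f=\kappa\xi$ for some $\xi$, and $(f,-\xi)$ is a cycle of $\cS$.

We have $\cS'_2=IC_2\oplus\ext2C_1$ and $\cS'_3=IC_3\oplus(C_1\otimes C_2)$. For $z\in C_3$ the elements $(\partial x)z$ and $x\otimes\partial z$ have the same boundary, so $d\cS'_3=d(C_1\otimes C_2)$. The first component of $d$ maps $C_1\otimes C_2$ onto $IC_2$, with kernel $Z_1\otimes C_2$ because $C_2$ is free. So every $2$-cycle of $\cS'$ is homologous to some $(0,\xi)$ with $\xi\in Z_2$, and such a cycle bounds exactly when $\xi\in Z_1\wedge B$. By Lemma \ref{l:T}, $H_2(\cS')\cong T(G)$.

The image of $T(G)$ in $W(G)$ consists of the classes of the cycles $(0,\kappa\tau)$ with $\tau\in\ext3C_1$. For the complex $K^{(1)}$, every $2$-cycle has this form. So by naturality the image of $T(G)$ is the image of $W(F)$. But $W(F)=R(F)$, since $H_2(F,\Z)=0$, and $\X(F)\to\X(G)$ maps $R(F)$ onto $R(G)$. \qed

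\begin{remarks}
(1) The proof describes the first map in Theorem \ref{B}. Lift a $3$-cycle of $K$ to $z\in C_3$ and write $\partial z=\sum(a_i-1)f_i$. The image of the cycle is the class of $\sum e_i\wedge\partial f_i$ in $Z_2/(Z_1\wedge B)$. For $G=\Z^3$ this is multiplication by $\pm2$ from $\Z$ to $T(G)=\Z$, so $R(\Z^3)=\Z/2$.

(2) If $G$ is the group of a knot in the $3$-sphere, then $A\cong\Z[t^{\pm1}]\oplus G'/G''$, with $t-1$ invertible on the second summand, and $H_2(G,\Z)=H_3(G,\Z)=0$. Hence $W(G)\cong\ext2(G'/G'')$.
\end{remarks}

The second example is typical, and we can turn the sufficient condition for finite generation in \cite{KS} into a criterion.

\begin{cor}
Let $G$ be finitely generated. The abelian group $R(G)$ is finitely generated if and only if the abelian group $\bigwedge^2_{\Z Q}(G'/G'')$ is.
\end{cor}

\begin{proof}
Put $M=G'/G''$ and localise at a prime $\mathfrak p\not\supset I$. By (\ref{e:alex}), $A_{\mathfrak p}=(\Z Q)_{\mathfrak p}\,e\oplus M_{\mathfrak p}$ with $\kappa e=1$. So $\kappa(\ext4A_{\mathfrak p})=\ext3M_{\mathfrak p}$ and $T(G)_{\mathfrak p}\cong\ext2M_{\mathfrak p}$. Also $H_3(G,\Z)_{\mathfrak p}=0$. Thus the supports of $R(G)$ and $\ext2M$ differ only in primes containing $I$. Both modules are finitely generated, and such a module is finitely generated over $\Z$ if and only if $\Z Q/\mathfrak p$ is for every $\mathfrak p$ in its support.
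\end{proof}

\section{$\X(F)$ is linear}

Let $F$ be free with basis $a_1,\dots,a_m$ and take $K$ to be a wedge of circles. Now $Q=\Z^m$ and $C_1=(\Z Q)^m$. Let $e:F\to C_1$ be the Fox derivative, so $e(a_i)=e_i$ and $e(gh)=e(g)+g\,e(h)$. The formulae
\begin{equation}\label{e:action}
g\cdot(s,x,y)=\big(s,\ gx+s\,e(g),\ gy\big),\qquad
\ov g\cdot(s,x,y)=\big(s,\ x,\ gy+e(g)\wedge x\big)
\end{equation}
define $\Z Q$-linear actions of $F$ and $\ov F$ on the free module
$$\cM=\Z Q\oplus C_1\oplus\ext2C_1.$$

\begin{prop}\label{p:rep}
These formulae define an action of $\X(F)$ on $\cM$. Each $d\in D$ acts by $(s,x,y)\mapsto(s,x,y+s\,\omega(d))$, where $\omega:D\to\ext2C_1$ is an $F$-equivariant homomorphism with $\omega[g,\ov h]=e(g)\wedge e(h)$. Moreover $\omega$ maps $W(F)$ isomorphically onto $Z_2=\kappa(\ext3C_1)$.
\end{prop}

\begin{proof}
We calculate
\begin{align*}
g\ov h\cdot(s,x,y)&=\big(s,\ gx+s\,e(g),\ ghy+g\,e(h)\wedge x\big),\\
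\ov hg\cdot(s,x,y)&=\big(s,\ gx+s\,e(g),\ ghy+g\,e(h)\wedge x+s\,e(h)\wedge e(g)\big).
\end{align*}
So $[g,\ov h]$ adds $s\,e(g)\wedge e(h)$ to the last coordinate, and $[g,\ov g]$ acts trivially. Conjugating such a transvection by $u\in F$, or by $\ov u$, multiplies the added term by $u$. This proves all but the last assertion.

Under Proposition \ref{p:D}, the Hurewicz map $\pi_2(\widehat S,\widehat K)\to H_2(\widehat S,\widehat K)=\ext2C_1$ is an equivariant homomorphism on $D$ sending $[a_i,\ov a_j]$ to $e_i\wedge e_j$. It is therefore equal to $\omega$. Its restriction to $W(F)=\pi_2\widehat S$ is the Hurewicz isomorphism onto $H_2(\widehat S)=Z_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}.}
Theorem \ref{B} gives $W(F)\cong T(F)$, which for $m=3$ is $\ext3C_1\cong\Z Q$. The module $W(F)\cong Z_2$ lies in a free module. The Koszul complex is exact over the field of fractions of $\Z Q$, so $Z_2$ has rank $\binom m2-m+1=\binom{m-1}2$.

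By Proposition \ref{p:rep}, $\rho$ and the action on $\cM$ together give an embedding
$$\X(F)\hookrightarrow F^3\times{\rm GL}(\cM).$$
The ring $\Z Q$ embeds in $\R$, so $\X(F)$ is linear over $\R$. The action on $\cM$ is triangular with diagonal entries in $Q$, so $\X(F)$ acts unipotently on each of the finitely generated free abelian groups $\cM/I^k\cM$. Since $\bigcap I^k=0$, the image of $\X(F)$ in ${\rm GL}(\cM)$ is residually torsion-free nilpotent. So is $F^3$, and (2) follows.

If $m=2$ then $\X(F)\cong\rho(\X(F))$ lies between $(F')^3$ and $F^3$, so it has cohomological dimension $3$. If $m\ge3$ then $W(F)$ contains a copy of $\Z Q$, which is free abelian of infinite rank. \qed

\begin{remark}
For $x,y,z\in F$, the element
$$[x,\ov y]\ {}^y[x,\ov z]\ [y,\ov z]\ {}^z[y,\ov x]\ [z,\ov x]\ {}^x[z,\ov y]$$
is killed by $\mu$, and $\omega$ sends it to $-\kappa(e(x)\wedge e(y)\wedge e(z))$. It follows that for any $m$-generator group $G$, the module $R(G)$ is generated by the $\binom m3$ elements obtained from triples of generators.
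\end{remark}

\section{$\X$ preserves polynomial isoperimetric inequalities}

We keep the notation of Section 3, so $\cD$ and $\cL$ are subgroups of the free group $F*\ov F$. By \cite[Thm.~A]{BK1} we may fix a finite presentation of $\X(F)$ on the generators $a_i,\ov a_i$, and likewise for any other free group of finite rank. The area of a null word is the least number of conjugates of relators and their inverses whose product it is. A word of length $n$ and area $\alpha$ is such a product with $\alpha$ factors and conjugators of length $O(n+\alpha)$, by van Kampen's lemma.

Throughout, $n\ge2$, and a quantity is called \emph{polynomial} if it is at most $n^c$, with $c$ independent of $n$ and of the words under discussion. We write $u\sim v$ if $uv^{-1}$ is null in $\X(F)$ with polynomial area.

\subsection{Free groups}

\begin{lemma}\label{l:double}
Fix an integer $s$, a free group $\Phi$ of finite rank, and a word $v\in\Phi*\ov\Phi$ that is trivial in $\X(\Phi)$. Suppose that $\phi:\Phi\to F$ sends each basis element to a product of at most $s$ powers $a_i^p$ with $|p|\le n$. Then $(\phi*\ov\phi)(v)\sim1$.
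\end{lemma}

\begin{proof}
Let $H=F*\Phi*\langle y\rangle$. Consider the finitely many endomorphisms of $H$ that change one basis element by one of the rules
$$x\mapsto yx,\qquad y\mapsto y^2,\qquad y\mapsto ya_i^{\pm1},\qquad y\mapsto1,$$
where $x$ is a basis element of $\Phi$. Each induces an endomorphism of the finitely presented group $\X(H)$, and so multiplies the areas of null words by at most a constant $C$.

Let $\phi_p$ be the endomorphism $y\mapsto a_i^p$. Precomposing it with the second rule gives $\phi_{2p}$, and precomposing it with the third gives $\phi_{p\pm1}$. So $\phi_p$ is a composite of $O(\log n)$ of our endomorphisms. Using the first rule, we realise $x\mapsto a_i^px$ on $F*\Phi$ in $O(\log n)$ steps, and hence also the map that fixes $F$ and sends each $x$ to $\phi(x)x$. The image of $v$ under this map has area at most $C^{O(\log n)}$ in $\X(H)$. Now apply the retraction $H\to F$ that kills $\Phi$ and $y$, which multiplies area by at most a constant.
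\end{proof}

Put $d_{ij}=[a_i,\ov a_j]$ and $\ell_k=a_k^{-1}\ov a_k$. The following two facts are proved by moving barred letters to the right and by substituting $a_k\ell_k$ for $\ov a_k$, respectively.
\begin{enumerate}
\item[(a)] A word of length at most $n$ in $\cD$ is a product of at most $n^2$ elements ${}^ud_{ij}^{\pm1}$ with $|u|\le n+2$.
\item[(b)] A word of length at most $n$ in $\cL$ is a product of at most $n$ elements ${}^g\ell_k^{\pm1}$ with $g\in F$ and $|g|\le n$.
\end{enumerate}

For $p=(p_1,\dots,p_m)\in Q$ let $t(p)=a_1^{p_1}\cdots a_m^{p_m}$. These words form a Schreier transversal for $F'$. The corresponding basis of $F'$ consists of the elements
$$c={}^x[y,a_i],\qquad x=a_1^{p_1}\cdots a_i^{p_i},\quad y=a_{i+1}^{p_{i+1}}\cdots a_m^{p_m}\ne1.$$
Define a homomorphism $\sigma:F'\to\cD$ on this basis by $\sigma(c)={}^x[y,\ov a_i]$. Then $\mu\sigma$ is the identity. Schreier rewriting expresses each $g\in F$ of length at most $n$ as
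\begin{equation}\label{e:schreier}
g=c_1^{\pm1}\cdots c_r^{\pm1}\,t(p),\qquad r\le n,
\end{equation}
where the exponents occurring in $t(p)$ and in the basis elements $c_h$ have absolute value at most $n$. In particular $|\sigma(g)|=O(|g|^2)$ for $g\in F'$.

\begin{lemma}\label{l:comm}
If $d\in\cD$ and $\ell\in\cL$ have polynomial length, then $d\ell\sim\ell d$.
\end{lemma}

\begin{proof}
We may assume that the lengths are at most $n$. Suppose first that $\ell=\ell_k$ and $d={}^gd_{ij}$, with $g\in F$ as in (\ref{e:schreier}). Put $\lambda_h=\sigma(c_h)^{-1}c_h$. We claim that each of the words $\sigma(c_h)$ and ${}^{t(p)}d_{ij}$ commutes, at polynomial cost, with each of the words $\lambda_{h'}$ and $\ell_k$. To see this, regard the subwords $x$, $y$, $t(p)$ and the remaining letters in these expressions as independent free generators. Words of the first kind then lie in $\cD$ and words of the second kind lie in $\cL$, so their commutators are null by (\ref{e:sidki}). There are four such commutators, and Lemma \ref{l:double} applies to each.

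Write $g=c\,t(p)$ with $c\in F'$. After $O(n^2)$ of these commutations, $c$ becomes $\sigma(c)\lambda_1^{\pm1}\cdots\lambda_r^{\pm1}$, and therefore
$${}^gd_{ij}\sim\sigma(c)\ {}^{t(p)}d_{ij}\ \sigma(c)^{-1}.$$
A further $O(n)$ commutations move $\ell_k$ across the right-hand side. So $[{}^gd_{ij},\ell_k]\sim1$.

Area is invariant under conjugation, so by (b) we have $[d_{ij},\ell]\sim1$ for every $\ell\in\cL$ of length $O(n)$. Conjugating again and using (a), we obtain the general case.
\end{proof}

\begin{theorem}\label{t:free}
The Dehn function of $\X(F)$ is bounded by a polynomial.
\end{theorem}

\begin{proof}
Let $w$ be a null word of length at most $n$. By (a) and the relations $d_{ii}=1$ and $d_{ji}=d_{ij}^{-1}$, we have $w\sim w_1^{\pm1}\cdots w_r^{\pm1}$, where $r\le n^2$ and each $w_h$ has the form ${}^ud_{ij}$ with $i<j$ and $|u|\le n+2$.

Consider one such factor, and write $\mu(u)=c\,t(p)$ with $c\in F'$. Then $u=\sigma(c)t(p)\ell$, where $\ell\in\cL$ has polynomial length. Put $d={}^{t(p)}d_{ij}$ and
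$$z(p,i,j)=\sigma(\mu(d))^{-1}d\ \in\ \cD\cap\cL.$$
This word has polynomial length and depends only on $(p,i,j)$. Two applications of Lemma \ref{l:comm} give
$$w_h\ \sim\ {}^{\sigma(c)}d\ =\ {}^{\sigma(c)}\big(\sigma(\mu(d))\,z(p,i,j)\big)\ \sim\ \sigma(\mu(w_h))\,z(p,i,j).$$
By the same lemma, the words $z(p,i,j)$ commute at polynomial cost with one another and with the words $\sigma(\mu(w_h))$. Collecting terms, we get
$$w\sim\sigma(\mu(w))\prod z(p,i,j)^{k(p,i,j)},$$
where $k(p,i,j)$ is the coefficient of $p\,e_i\wedge e_j$ in $\omega(w)$. Since $w$ is null, $\mu(w)=1$ and $\omega(w)=0$. Hence $w\sim1$.
\end{proof}

\subsection{Distortion of submodules}

To pass from $F$ to its quotients we must express elements of a submodule of $W(F)$ efficiently in terms of generators. Division algorithms bound the degrees in such an expression, but they allow the coefficients to grow exponentially. We avoid this by means of the following result \cite[Thm.~7.6.11]{Hor}.

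\begin{theorem}[H\"ormander]\label{t:hor}
Let $P$ be a matrix of polynomials on $\C^k$, and let $\varphi$ be a plurisubharmonic function such that $|\varphi(z)-\varphi(z')|$ is bounded for $|z-z'|\le1$. There are constants $C$ and $J$ such that for every vector $f$ of entire functions there is a vector $v$ of entire functions with $Pv=Pf$ and
$$\int_{\C^k}|v|^2e^{-\varphi}(1+|z|^2)^{-J}\ \le\ C\int_{\C^k}|Pf|^2e^{-\varphi}.$$
\end{theorem}

For a vector $u$ of Laurent polynomials, let $\|u\|$ be the sum of the absolute values of its coefficients. We say that $u$ has \emph{size} at most $n$ if $\|u\|\le n$ and every monomial in $u$ has length at most $n$ in $Q$.

\begin{prop}\label{p:dist}
Let $Q=\Z^m$ and let $V$ be a submodule of $(\Z Q)^b$. There are $u_1,\dots,u_s\in V$ such that every $u\in V$ of size at most $n$ is a sum of polynomially many elements $\pm p\,u_i$, with $p\in Q$ of length $O(n)$.
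\end{prop}

\begin{proof}
After multiplying by a monomial and enlarging $n$ by a constant factor, we may assume that $n$ is large and that the entries of $u$ are polynomials of degree at most $n$. Let $\widetilde V\subset\Z[z_0,\dots,z_m]^b$ be the graded submodule spanned by the homogeneous vectors that are sent into $V$ by $z_0\mapsto1$, $z_i\mapsto a_i$. Choose homogeneous generators $u_1,\dots,u_s$ for $\widetilde V$, of degrees $n_1,\dots,n_s$, and let $P$ be the matrix with these columns. We regard $u$ as an element of $\widetilde V$ of degree $n$. Call a vector $f$ \emph{admissible} if each $f_i$ is homogeneous of degree $n-n_i$. Then $u=Pf$ for some admissible integral $f$, and it suffices to find such an $f$ with $\|f\|$ polynomial.

We first find a real solution. Apply Theorem \ref{t:hor} on $\C^{m+1}$ with $\varphi(z)=\max_i|z_i|$, which is convex and Lipschitz, taking $J$ to be a positive integer. We obtain an entire $v$ with $Pv=u$. Both weights depend only on the $|z_i|$, so distinct monomials are orthogonal for both. If $z^\alpha$ has degree $j$, then
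$$\int_{\varphi\le r}|z^\alpha|^2=c_\alpha\,r^{2j+2m+2},\qquad c_\alpha=\frac{\pi^{m+1}}{\prod_i(\alpha_i+1)}.$$
Integrating with respect to $r$, we find that for large $j$
$$\int|z^\alpha|^2e^{-\varphi}=c_\alpha\,(2j+2m+2)!\,,\qquad
\int|z^\alpha|^2e^{-\varphi}(1+|z|^2)^{-J}\ \ge\ \varepsilon\,c_\alpha\,(2j+2m+1-2J)!\,,$$
where $\varepsilon>0$ is a constant. The first integral for a monomial of degree $n$ exceeds the second for a monomial of degree $n-n_i$ by at most a polynomial factor. Since $\|u\|\le n$, the Taylor coefficients of $v_i$ in degree $n-n_i$ are polynomially bounded. Discard the other Taylor coefficients and take the real parts of those that remain. Because the columns of $P$ and the vector $u$ are real and homogeneous, we still have $Pv=u$. Now $v$ is real and admissible, and $\|v\|$ is polynomial.

It remains to round $v$. Fix finitely many homogeneous generators $g_l$ for the graded module $\ker P\subset\Z[z_0,\dots,z_m]^s$. As $\R$ is flat over $\Z$, we can write
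$$f-v=\sum\tau_{\alpha,l}\,z^\alpha g_l,\qquad\tau_{\alpha,l}\in\R,$$
where the sum is over the $O(n^m)$ admissible vectors $z^\alpha g_l$. Then
$$f'=f-\sum\lfloor\tau_{\alpha,l}\rfloor\,z^\alpha g_l$$
is admissible and integral, $Pf'=u$, and $\|f'-v\|=O(n^m)$.
\end{proof}

\subsection{The upper bound in Theorem \ref{D}}

Let $G=F/N$, where $N$ is the normal closure of a finite set $\cR$. We present $\X(G)$ by adding the relators $r$ and $\ov r$, for $r\in\cR$, to our presentation of $\X(F)$. Since $G$ is a retract of $\X(G)$, we have $\delta_G\preceq\delta_{\X(G)}$.

Let $w$ be a word of length at most $n$ that is trivial in $\X(G)$, and put $\nu=n+\delta_G(n)$. In this subsection ``polynomial'' refers to $\nu$. We shall modify $w$ until it lies in $W(F)$.

Write $\rho(w)=(w_1,w_2,w_3)\in F^3$. Each $w_i$ lies in $N$ and has length at most $n$. The word $w'=w\,w_1^{-1}\ov w_3^{\,-1}$ lies in $\cD$, and its area in $\X(G)$ differs from that of $w$ by at most $2\nu$. Its image $g=\mu(w')=w_2w_1^{-1}w_3^{-1}$ is a product of at most $3\nu$ elements ${}^ur^{\pm1}$ with $|u|=O(\nu)$. Moreover $g\in[N,F]$. Indeed, $\rho(w)$ is a product of conjugates of the elements $(r,r,1)^{\pm1}$ and $(1,r,r)^{\pm1}$, and these are central modulo $[N,F]^3$.

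We claim that
\begin{equation}\label{e:small}
g=\prod_h{}^{v_h}[r_h,u_h]^{\pm1}\qquad(r_h\in\cR),
\end{equation}
with polynomially many factors and with $u_h,v_h\in F$ of polynomial length. In a word of polynomial length, one can delete the conjugator from a subword ${}^ur^{\pm1}$, or interchange two adjacent relators, at the expense of one factor of this kind. Polynomially many such moves turn $g$ into $\prod_{r\in\cR}r^{k_r}$ with $\sum|k_r|\le3\nu$. The vector $(k_r)$ lies in the kernel of $\Z^{\cR}\to N/[N,F]$. Subgroups of $\Z^{\cR}$ are undistorted, so $(k_r)$ is a sum of $O(\nu)$ vectors from a fixed finite subset of this kernel. Further interchanges therefore give a product of $O(\nu)$ elements from a fixed finite subset of $[N,F]$. Each of these is a product of conjugates of elements $[r,a_i]^{\pm1}$, and the claim follows.

Let $y\in\cD$ be obtained from (\ref{e:small}) by replacing each $u_h$ with $\ov u_h$. Each factor of $y$ has area at most $2$ in $\X(G)$, so it is enough to bound the area of $w''=w'y^{-1}$. This word has polynomial length and lies in $\cD\cap\cL$. It therefore represents an element of
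$$V=\ker\big(W(F)\to W(G)\big),$$
which $\omega$ identifies with a submodule of the free module $\ext2C_1$. By (a), $\omega(w'')$ has polynomial size. By Proposition \ref{p:dist}, $w''$ is equal in $\X(F)$ to a product of polynomially many words ${}^{t(p)}x^{\pm1}$, where $t(p)$ has polynomial length and $x$ belongs to a fixed finite set of words representing elements of $V$. This equality has polynomial area, by Theorem \ref{t:free}, and each $x$ is null in $\X(G)$ with bounded area. Thus the area of $w$ is polynomial in $\nu$. \qed

\subsection{The lower bound in Theorem \ref{D}}

As in \cite{DO}, we obtain distortion from a polynomial with a multiple root on the unit circle. Fix $k\ge3$, and put $\Lambda=\Z[t^{\pm1}]$ and $h=(t^2-t+1)^k$. Let $H$ be free on $a_2,\dots,a_{4k+1}$. We identify $H/H'$ with $(\Lambda/h)^2$ in such a way that $a_2$ and $a_3$ are the standard module generators. Clay and Pettet \cite{CP} proved that for a free group of finite rank at least $3$, every automorphism of the abelianisation is induced by a hyperbolic automorphism. So we may choose such an automorphism of $H$ inducing multiplication by $t$. Its mapping torus $G=H\rtimes\langle t\rangle$ is hyperbolic \cite{Bri}. The following result completes the proof of Theorem \ref{D}.

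\begin{prop}
For this group, $n^{k/2}\preceq\delta_{\X(G)}(n)$.
\end{prop}

\begin{proof}
Put $a_1=t$ and $F=\langle t\rangle*H$, and present $G$ and $\X(G)$ as in the previous subsection. As $h(1)=1$, we have $G'=H$ and $\Z[G/G']=\Lambda$. By (\ref{e:alex}), the Alexander module of $G$ is
$$A=\Lambda e_1\oplus(\Lambda/h)e_2\oplus(\Lambda/h)e_3.$$
In particular $h$ annihilates $T(G)$. Let $w\in W(F)$ satisfy $\omega(w)=\kappa(e_1\wedge e_2\wedge e_3)$. Put $f_n=(t^{6n}-1)^k$ and $w_n=f_n\cdot w\in W(F)$. Then $w_n$ is represented by a word of length $O(n)$. Its image in $W(G)$ comes from $f_n\,e_1\wedge e_2\wedge e_3\in T(G)$, which is zero because $h$ divides $f_n$. Let $\alpha$ be the area of this word in $\X(G)$. In $\X(F)$, then, $w_n$ is a product of at most $\alpha$ conjugates of the elements $r^{\pm1}$ and $\ov r^{\pm1}$, by words of length $O(\alpha+n)$.

Extend scalars in (\ref{e:action}) from $\Z[F/F']$ to $\Lambda$. A word $\gamma$ acts by
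$$(s,x,y)\mapsto(s,\ t^ix+su,\ t^jy+v\wedge x+sz),$$
where $\|u\|,\|v\|\le|\gamma|$ by induction on $|\gamma|$. The conjugates ${}^\gamma r$ and ${}^\gamma\ov r$ act with trivial diagonal part, and their triples $(u,v,z)$ are
$$\big(t^ie(r),\ 0,\ v\wedge e(r)\big)\qquad\text{and}\qquad\big(0,\ t^{j-i}e(r),\ -t^{j-i}e(r)\wedge u\big).$$
For a product of elements with trivial diagonal part and triples $(u_l,v_l,z_l)$, the last entry is $\sum z_l+\sum_{l<l'}v_l\wedge u_{l'}$. For $w_n$ the last entry is $(t-1)f_n\,e_2\wedge e_3$. This element is therefore a sum of $O(\alpha(\alpha+n))$ terms of the form $\pm t^j e_i\wedge e(r)$.

Lift the projection $\ext2C_1\to\ext2A\to(\Lambda/h)\,e_2\wedge e_3$ to a linear map $\psi:\ext2C_1\to\Lambda$ with $\psi(e_2\wedge e_3)=1$. Since $e(r)$ vanishes in $A$, the finitely many elements $\psi(e_i\wedge e(r))$ are divisible by $h$. Apply $\psi$ to our sum, divide by $h$, and evaluate at $\zeta=e^{\pi\sqrt{-1}/3}$. We obtain
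$$\big(6n/\sqrt3\,\big)^k=\big|(\zeta-1)\,(f_n/h)(\zeta)\big|=O\big(\alpha(\alpha+n)\big),$$
so $n^{k/2}=O(\alpha+n)$.
\end{proof}

\section{The residual finiteness of $\X(G)$}

\noindent{\bf Proof of Theorem \ref{E}.}
Elements outside $W(G)$ survive in the residually finite group $G^3$. Sidki \cite{Sidki} proved that $\X$ takes finite groups to finite groups. So it suffices to show that each non-trivial $w\in W(G)$ survives in $W(G/N)$ for some normal subgroup $N$ of finite index.

Choose $K$ with finite $2$-skeleton. By Proposition \ref{p:chain}, $w$ is a non-zero element of the finitely generated $\Z Q$-module $\cS_2/d\cS_3$. Such modules are residually finite \cite{Hall}. So there are a finite $\Z Q$-module $V$ and a homomorphism
$$(c,\beta):\ C_2\oplus\ext2C_1\to V$$
that vanishes on boundaries but not on $w$. Vanishing on boundaries means that $c$ is a cellular $2$-cocycle and that the cochains
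$$\Delta_i(f)=(a_i-1)\,c(f)-\beta(e_i\wedge\partial f)$$
are all zero.

For each normal subgroup $N$ of finite index, construct a $K(G/N,1)$ complex $K_N$ by attaching cells of dimension at least $2$ to $K$. As $G$ is $2$-good, we can choose $N$, acting trivially on $V$, so that the class of $c$ extends to $K_N$. The two complexes have the same $1$-skeleton, so $c$ itself extends to a cocycle on $K_N$. The values $\beta(e_i\wedge e_j)$ define $\beta$ for $K_N$ as well. The formula for $\Delta_i$ now defines a $2$-cocycle on $K_N$ that vanishes on $K$.

The pair $(K_N,K)$ has no cells below dimension $2$. If we pass to the universal cover of $K_N$ and the preimage of $K$, its second homology is $N/N'$. So the relative $2$-cocycles are naturally identified with the $G$-equivariant homomorphisms $N\to V$. Let $N_1$ be the intersection of the kernels of the finitely many homomorphisms corresponding to the $\Delta_i$. It is normal and of finite index in $G$. Extend the identity of $K$ to a cellular map $K_{N_1}\to K_N$, and pull back $c$. The cochains $\Delta_i$ for $K_{N_1}$ are the pull-backs of those for $K_N$, so they are zero. Thus $(c,\beta)$ factors through a homomorphism on $\cS_2(K_{N_1})$ that vanishes on boundaries. By the naturality in Proposition \ref{p:chain}, $w$ survives in $W(G/N_1)$. \qed

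\begin{remarks}
(1) Goodness cannot simply be dropped from Theorem \ref{E}. If $G$ is perfect then $D$ is its universal central extension, and for $G={\rm Sp}_{2g}(\Z)$ with $g\ge4$ this is not residually finite, by a theorem of Deligne; see \cite{RK}.

(2) For $F_2$ free of rank $2$, the group $\X(F_2)\cong\rho(\X(F_2))$ is the Bridson--Dison group, whose Dehn function is $n^4$ by \cite{AB2}. It is a retract of $\X(F_m)$ for every $m\ge2$. Our proof of Theorem \ref{t:free} does not give a sharp exponent.
\end{remarks}

\begin{question}
Is the Dehn function of $\X(F_m)$ quartic when $m\ge3$?
\end{question}

\end{document}
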